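\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}

\newcommand*\cB{\mathcal{B}}
\newcommand*\cK{\mathcal{K}}
\newcommand*\cL{\mathcal{L}}
\newcommand*\cM{\mathcal{M}}
\newcommand*\cP{\mathcal{P}}
\newcommand*\uM{\underline{\cM}}
\newcommand*\fp{\mathfrak{p}}
\newcommand*\sfm{\mathsf{m}}
\newcommand*\wS{\widetilde{S}}
\newcommand*\zvec{\mathbf{0}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\RR{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title[The bounded complex in general position is a ball]
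{A short proof that the bounded complex of an affine oriented matroid
in general position is a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM=(E,\cL,g)$ be an affine oriented matroid, and let $O_\cM\subset\wS$
be its ideal in the sense of Novik, Postnikov and Sturmfels. Okazaki and
Yanagawa proved that the bounded complex of $\cM$ is a contractible homology
manifold with boundary if $g$ is in general position or, more generally, if
$\wS/O_\cM$ is Cohen--Macaulay. We give a short proof of their theorem, with a
stronger conclusion, in two steps.
\begin{enumerate}
\item If $g$ is in general position, then the bounded complex is a piecewise
linear ball. This also proves a conjecture of Dong.
\item If $\wS/O_\cM$ is Cohen--Macaulay, then $g$ is in general position in
its connected component, so the bounded complex is again a ball.
\end{enumerate}
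\end{abstract}

\maketitle

\section{Introduction}

The covectors of an \emph{oriented matroid} $(E,\cL)$ of rank $r$ index the
cells into which an arrangement of pseudospheres cuts the $(r-1)$-sphere (see
\cite{BVSWZ}). Declaring one element $g\in E$ to lie at infinity gives an
\emph{affine oriented matroid} $\cM=(E,\cL,g)$. The closed cells contained in
the open positive side of $g$ form its \emph{bounded complex} $X(\cB_\cM)$.
For an essential affine hyperplane arrangement, this is the union of the
bounded faces.

The bounded complex is contractible by a theorem of Bj\"orner and Ziegler
\cite[Theorem~4.5.7]{BVSWZ}, and Dong \cite{D06} showed that it is pure and
collapsible. It need not be a manifold (Example~\ref{exmp:strip}). Zaslavsky
\cite{Z} conjectured that it is a ball for simple arrangements, and Dong
\cite{D08} proved this for all uniform $\cM$.

Okazaki and Yanagawa \cite{OY} assume only that $g$ is \emph{in general
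position}. For an arrangement, this means that there is no vertex at infinity.
Their main theorem \cite[Corollary~6.3]{OY} says that $X(\cB_\cM)$ is then a
contractible homology manifold with boundary over $\ZZ$. They start from the
cellular resolution, due to Novik, Postnikov and Sturmfels \cite{NPS}, of a
squarefree monomial ideal $O_\cM$ in a polynomial ring $\wS$. They compute the
canonical module of $\wS/O_\cM$ with the help of local duality and Hochster's
formula, and read off the local homology of $X(\cB_\cM)$. The contractibility
and purity theorems above are further inputs. They obtain a ball in dimension
$2$ and for arrangements in $\RR^3$.

We prove the following, where PL stands for piecewise linear.

\begin{thm*}[cf.\ Theorem~\ref{thm:ball}]
If $g$ is in general position, then $X(\cB_\cM)$ is a PL ball of dimension
$r-1$. In particular, it is a contractible homology manifold with boundary
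over $\ZZ$.
\end{thm*}

The idea is to erase $g$ from the arrangement and to look at the cells which
meet the \emph{negative} side of $g$. The set of these cells is closed under
elimination. Cutting it along one pseudosphere at a time shows that its
closure is a ball. When $g$ is in general position, the remaining cells are
exactly the bounded ones, and the complement of a ball in a sphere is a ball.
The proof occupies Sections~\ref{sec:filter} and~\ref{sec:gp}. Besides the
basic properties of covectors, it uses only the sphericity theorem for
oriented matroids and textbook facts about balls in spheres. It needs no
commutative algebra and no analysis of links, and it yields contractibility
and purity instead of using them.

Okazaki and Yanagawa state their theorem also under the weaker hypothesis that
$\wS/O_\cM$ is Cohen--Macaulay, by way of a converse to
\cite[Corollary~2.6]{NPS}. We recover this converse from the minimal primes of
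$O_\cM$.

\begin{thm*}[cf.\ Theorem~\ref{thm:CM} and Corollary~\ref{cor:CM}]
The ring $\wS/O_\cM$ is Cohen--Macaulay if and only if $g$ is in general
position in its connected component. In this case $X(\cB_\cM)$ is a PL ball.
\end{thm*}

It follows that the boundary of $X(\cB_\cM)$ is a sphere; in
\cite[Section~6]{OY} it was expected, but not proved, to be a homology sphere.
We also obtain Dong's conjecture \cite[Section~5]{D08} that $X(\cB_\cM)$ is a
ball whenever $\cM/g$ is uniform (Corollary~\ref{cor:dong}).

The closest earlier argument is that of \cite{D08}. In the uniform case, Dong
shells the unbounded topes around each bounded cell, applies Newman's theorem
on complements of balls in each link, and concludes by collapsibility. We take
the use of Newman's theorem from him, but apply it only once, in the sphere of
$\cM\setminus g$. The cut-and-glue induction in Lemma~\ref{lem:closure}
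follows the method of Edmonds and Mandel \cite{Ma}, and that lemma is known
for intersections of half-spaces of the given oriented matroid (see
\cite[Chapter~4]{BVSWZ}). The sets to which we apply it are conditional
oriented matroids in the sense of Bandelt, Chepoi and Knauer \cite{BCK}, who
use similar decompositions to prove that the associated dual cell complexes
are contractible.

\section{Preliminary}\label{sec:prelim}

Our notation follows \cite{OY}, and our reference for oriented matroids is
\cite{BVSWZ}. Let $E$ be a finite set. Sign vectors $\lambda\in\{0,-,+\}^E$
are ordered componentwise by $0<+$ and $0<-$. The composition
$\lambda\circ\mu$ agrees with $\lambda$ on $\supp(\lambda)$ and with $\mu$
elsewhere, and $S(\lambda,\mu):=\{e\in E\mid\lambda(e)=-\mu(e)\ne0\}$. For
$e\in S(\lambda,\mu)$, we say that $\nu$ \emph{eliminates $e$ between
$\lambda$ and $\mu$} if $\nu(e)=0$ and $\nu(f)=(\lambda\circ\mu)(f)$ for all
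$f\notin S(\lambda,\mu)$. Such a $\nu$ satisfies
\begin{equation}\label{eq:elim}
\nu(f)=\lambda(f)\quad\text{whenever }\lambda(f)=\mu(f).
\end{equation}
In particular, $\nu$ lies above every common lower bound of $\lambda$ and
$\mu$. A set of sign vectors is \emph{closed under elimination} if, for any
two members $\lambda,\mu$ and any $e\in S(\lambda,\mu)$, some member
eliminates $e$ between them.

An \emph{oriented matroid} $\cM=(E,\cL)$ is given by a set $\cL$ of sign
vectors, the \emph{covectors}, which contains $\zvec$ and is closed under
negation, composition and elimination. The minimal nonzero covectors are the
\emph{cocircuits}, and every nonzero covector is the composition of the
cocircuits below it. The maximal covectors are the \emph{topes}. An element
$e$ is a \emph{loop} if every covector vanishes at $e$, and a \emph{coloop} if
$\{e\}$ is the support of a covector. The support of every tope is the set of
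non-loops. The zero sets of the cocircuits are the hyperplanes of the
\emph{underlying matroid} $\uM$, whose rank is by definition that of $\cM$.

For $F\subseteq E$, the \emph{restriction} $\cM|_F$ has the covector set
$\cL|_F:=\{\lambda|_F\mid\lambda\in\cL\}$. Each of its cocircuits is the
restriction of a cocircuit of $\cM$. Deleting one element which is not a
coloop preserves the rank. The \emph{contraction} $\cM/e$ has the covector set
$\cL/e:=\{\lambda\in\cL\mid\lambda(e)=0\}$, and its rank is one less than that
of $\cM$ if $e$ is not a loop.

\begin{thm}[{\cite[Theorem~4.3.3 and Proposition~4.7.26]{BVSWZ}}]
\label{thm:sphere}
If $(E,\cL)$ has rank $r\ge1$, then $\cL\setminus\{\zvec\}$ is the poset of
nonempty cells of a regular CW complex $X(\cL)$ which is a PL $(r-1)$-sphere.
Every closed cell is a PL ball, and the topes correspond to the $(r-1)$-cells.
\end{thm}

An order ideal $\cP$ of $\cL\setminus\{\zvec\}$ defines a subcomplex $X(\cP)$.
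Its barycentric subdivision, which gives the PL structure, is the order
complex of $\cP$. Thus $X(\cP)$ depends only on the poset $\cP$.

\begin{thm}[{\cite[Theorem~4.7.21 (i), (iii)]{BVSWZ}}]\label{thm:PL}\
\begin{enumerate}
\item If two PL $d$-balls intersect in a PL $(d-1)$-ball lying in the boundary
of each, then their union is a PL $d$-ball.
\item \textup{(Newman)} If $A$ is a PL $d$-ball in a PL $d$-sphere, then the
closure of the complement of $A$ is a PL $d$-ball.
\end{enumerate}
\end{thm}

By invariance of domain, the boundary $\partial A$ of a $d$-ball $A$ in a
$d$-sphere is the intersection of $A$ with the closure of its complement.

An \emph{affine oriented matroid} $\cM=(E,\cL,g)$ is an oriented matroid with
a chosen non-loop $g$. We put
\[
\cL^+:=\{\lambda\in\cL\mid\lambda(g)=+\},\qquad
\cB_\cM:=\{\lambda\in\cL^+\mid
\nu\in\cL^+\text{ for all }\nu\in\cL\text{ with }\zvec<\nu\le\lambda\},
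\]
and call $X(\cB_\cM)$ the \emph{bounded complex}. If $g$ is a coloop, it is a
single point.

\begin{conv}
As in \cite{OY}, an affine oriented matroid has the ground set
$E=[n]\cup\{g\}$, where $[n]=\{1,\dots,n\}$, and $g$ is not a coloop.
\end{conv}

The element $g$ is \emph{in general position} if every cocircuit of
$\cM|_{[n]}$ has the form $\xi|_{[n]}$ for a cocircuit $\xi$ of $\cM$ with
$\xi(g)\ne0$.

\section{A convex filter splits the sphere into two balls}\label{sec:filter}

In this section $(E,\cL)$ is an arbitrary oriented matroid of rank $r$.

\begin{dfn}
A \emph{convex filter} of $\cL$ is a nonempty order filter
$\cK\subseteq\cL\setminus\{\zvec\}$ which is closed under elimination. It
determines two order ideals of $\cL\setminus\{\zvec\}$, namely
\[
\overline{\cK}:=\{\rho\in\cL\mid\zvec<\rho\le\lambda
\text{ for some }\lambda\in\cK\},\qquad
\cK^c:=\cL\setminus(\cK\cup\{\zvec\}).
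\]
\end{dfn}

The example to keep in mind is the set of cones of a central hyperplane
arrangement that meet a given open convex cone not containing the origin.

\begin{lem}\label{lem:closure}
If $\cK$ is a convex filter, then $X(\overline{\cK})$ is a PL $(r-1)$-ball.
\end{lem}

\begin{proof}
We use induction on $\#\cK$, for all oriented matroids at once. Since $\cK$ is
a filter, $X(\overline{\cK})$ is the union of the closed cells of the topes in
$\cK$. If there is only one such tope, Theorem~\ref{thm:sphere} applies.
Otherwise two topes in $\cK$ have opposite signs at some $e\in E$. Put
\[
\cK_s:=\{\lambda\in\cK\mid\lambda(e)=s\},\qquad
A_s:=X(\overline{\cK_s})\qquad(s\in\{0,-,+\}).
\]
The sets $\cK_+$ and $\cK_-$ are nonempty, and hence so is $\cK_0$ by
elimination. By \eqref{eq:elim}, $\cK_+$ and $\cK_-$ are convex filters of
$\cL$, and $\cK_0$ is a convex filter of $\cL/e$. The set $\overline{\cK_0}$
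is the same whether it is formed in $\cL/e$ or in $\cL$. By induction, $A_+$
and $A_-$ are PL $(r-1)$-balls and $A_0$ is a PL $(r-2)$-ball.

No tope vanishes at $e$, so $X(\overline{\cK})=A_+\cup A_-$. We claim that
$A_+\cap A_-=A_0$. If $\rho$ lies below both $\lambda\in\cK_+$ and
$\mu\in\cK_-$, then eliminating $e$ between $\lambda$ and $\mu$ gives an
element of $\cK_0$ above $\rho$. Conversely, each $\nu\in\cK_0$ lies below
$\nu\circ\lambda\in\cK_+$ and $\nu\circ\mu\in\cK_-$, for any
$\lambda\in\cK_+$ and $\mu\in\cK_-$. This proves the claim.

The open cells indexed by $\cK_-$ are disjoint from $A_+$, and their union is
dense in $A_-$. Hence $A_+\cap A_-\subseteq\partial A_+$, and by symmetry
$A_+\cap A_-\subseteq\partial A_-$. Theorem~\ref{thm:PL}~(1) completes the
induction.
\end{proof}

\begin{lem}\label{lem:pure}
If $\cK$ is a convex filter, then every maximal element of $\cK^c$ is a tope.
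\end{lem}

\begin{proof}
Suppose that $\rho$ is maximal in $\cK^c$ but is not a tope. Choose a covector
$\mu>\rho$ with minimal support, and
$e\in\supp(\mu)\setminus\supp(\rho)$. Both $\mu$ and $\rho\circ(-\mu)$ are
strictly above $\rho$, so both belong to $\cK$. Some $\nu\in\cK$ eliminates
$e$ between them. By \eqref{eq:elim}, we have $\nu\ge\rho$ and
$\supp(\nu)\subseteq\supp(\mu)\setminus\{e\}$. The choice of $\mu$ forces
$\nu=\rho$, which contradicts $\rho\notin\cK$.
\end{proof}

\begin{prop}\label{prop:complement}
If $\cK$ is a convex filter, then $X(\cK^c)$ is a PL $(r-1)$-ball with
boundary $X(\cK^c\cap\overline{\cK})$.
\end{prop}

\begin{proof}
The complement of $X(\overline{\cK})$ in the sphere $X(\cL)$ is contained in
$X(\cK^c)$, and it contains the open cell of every tope in $\cK^c$. By
Lemma~\ref{lem:pure}, its closure is $X(\cK^c)$. So $X(\cK^c)$ is a PL
$(r-1)$-ball by Lemma~\ref{lem:closure} and Theorem~\ref{thm:PL}~(2). The
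complement of $X(\cK^c)$ is the union of the open cells indexed by $\cK$. Its
closure is $X(\overline{\cK})$, which gives the boundary.
\end{proof}

\section{$g$ is in general position implies $X(\cB_\cM)$ is a ball}
\label{sec:gp}

Let $\cM=([n]\cup\{g\},\cL,g)$ be an affine oriented matroid of rank $r$.
Write $\lambda':=\lambda|_{[n]}$ and $\cL':=\cL|_{[n]}$. Since $g$ is not a
coloop, $\cL'$ has rank $r$, and $\lambda'\ne\zvec$ for every nonzero
$\lambda\in\cL$. We consider
\[
\cK:=\{\mu'\mid\mu\in\cL,\ \mu(g)=-\}\subseteq\cL'.
\]

\begin{lem}\label{lem:negative}\
\begin{enumerate}
\item $\cK$ is a convex filter of $\cL'$.
\item If $g$ is in general position, then a nonzero $\lambda\in\cL$ belongs to
$\cB_\cM$ if and only if $\lambda'\notin\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $g$ is neither a loop nor a coloop, $\cK$ is nonempty and does not
contain $\zvec$. Let $\lambda,\mu\in\cL$ with $\mu(g)=-$ and
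$\mu'\le\lambda'$. Then $\lambda'=(\mu\circ\lambda)'\in\cK$, so $\cK$ is a
filter. By \eqref{eq:elim}, elimination between two covectors of $\cL$ which
are negative at $g$ gives another such covector. Restricting to $[n]$, we see
that $\cK$ is closed under elimination.

(2) Suppose that $\lambda\in\cB_\cM$ and $\lambda'=\mu'$ with $\mu(g)=-$.
Eliminating $g$ between $\lambda$ and $\mu$ gives a covector $\nu$ with
$\nu(g)=0$ and $\nu'=\lambda'$. Then $\zvec<\nu\le\lambda$ and
$\nu\notin\cL^+$, a contradiction.

Conversely, let $\lambda\notin\cB_\cM$. There is a covector $\nu$ with
$\zvec<\nu\le\lambda$ and $\nu(g)\ne+$. By (1), it is enough to show that
$\nu'\in\cK$. This is clear if $\nu(g)=-$, so let $\nu(g)=0$. Take a cocircuit
of $\cL'$ below $\nu'$. By general position it equals $\xi'$ for some
$\xi\in\cL$ with $\xi(g)\ne0$. Both $\nu\circ\xi$ and $\nu\circ(-\xi)$
restrict to $\nu'$, and one of them is negative at $g$.
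\end{proof}

\begin{thm}\label{thm:ball}
If $g$ is in general position, then $X(\cB_\cM)$ is a PL $(r-1)$-ball. The
cell of $\lambda\in\cB_\cM$ lies in its boundary if and only if $\lambda<\mu$
for some $\mu\in\cL\setminus\cB_\cM$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:negative}, $\lambda\mapsto\lambda'$ maps $\cB_\cM$ onto
$\cK^c$. It is an isomorphism of posets, because all elements of $\cB_\cM$
have the same sign at $g$. By Proposition~\ref{prop:complement},
$X(\cB_\cM)\cong X(\cK^c)$ is a PL $(r-1)$-ball, and its boundary consists of
the cells $\lambda$ with $\lambda'\in\overline{\cK}$.

Let $\lambda\in\cB_\cM$. If $\lambda<\mu\in\cL\setminus\cB_\cM$, then
$\lambda'\le\mu'\in\cK$. Conversely, if $\lambda'\le\mu'\in\cK$ for some
$\mu\in\cL$, then $\lambda\circ\mu$ lies above $\lambda$ and restricts to
$\mu'$, so it is not in $\cB_\cM$.
\end{proof}

A ball is a contractible homology manifold with boundary over $\ZZ$, so the
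theorem of Okazaki and Yanagawa for $g$ in general position is now proved,
together with their description of the boundary.

\begin{exmp}\label{exmp:strip}
General position was used only in Lemma~\ref{lem:negative}~(2). To see what
happens without it, take the lines $x=0$, $y=0$ and $x+y=\pm1$ in $\RR^2$, as
in \cite{D08}. The bounded complex consists of two triangles with a common
vertex. The complex $X(\cK^c)$ is still a disc, but it is larger: it is the
strip $|x+y|\le1$ together with its two points at infinity.
\end{exmp}

General position can be checked on the underlying matroid.

\begin{lem}\label{lem:spanning}
If every circuit of $\uM$ containing $g$ has rank $r$, then $g$ is in general
position.
\end{lem}

\begin{proof}
Write a given cocircuit of $\cL'$ as $\xi'$, where $\xi$ is a cocircuit of
$\cL$. The zero set $H\subseteq[n]$ of $\xi'$ has rank $r-1$. If $\xi(g)=0$,
then $H\cup\{g\}$ is the zero set of $\xi$ and also has rank $r-1$. So $g$ is
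in the closure of $H$, and $H\cup\{g\}$ contains a circuit through $g$. This
circuit has rank less than $r$, contrary to the hypothesis.
\end{proof}

\begin{cor}\label{cor:dong}
If $\cM/g$ is uniform, and in particular if $\cM$ is uniform, then
$X(\cB_\cM)$ is a PL ball.
\end{cor}

\begin{proof}
Let $C$ be a circuit of $\uM$ containing $g$. Then $C\setminus\{g\}$ is a
circuit of the uniform matroid $\uM/g$ of rank $r-1$, so it has $r$ elements.
Hence $C$ has rank $r$, and Lemma~\ref{lem:spanning} and
Theorem~\ref{thm:ball} apply.
\end{proof}

\section{$\wS/O_\cM$ is Cohen--Macaulay implies $X(\cB_\cM)$ is a ball}
\label{sec:CM}

Let $\wS:=\Bbbk[x_1,\dots,x_n,y_1,\dots,y_n]$ for a field $\Bbbk$. The ideal
$O_\cM$ of \cite{NPS} is generated by the monomials
\[
\sfm_\lambda:=\prod_{i\in[n],\ \lambda(i)=+}x_i\ \cdot
\prod_{i\in[n],\ \lambda(i)=-}y_i,
\]
where $\lambda$ runs through the cocircuits in $\cL^+$.

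Let $F\subseteq E$ be the connected component of $g$ in $\uM$, that is, the
union of the circuits containing $g$. The support of each cocircuit lies in
$F$ or in $E\setminus F$ (see \cite[Chapter~4]{O}). Since covectors are
compositions of cocircuits, $\cL=\cL|_F\times\cL|_{E\setminus F}$. A covector
which does not vanish on $E\setminus F$ therefore lies above a nonzero
covector vanishing at $g$, and is not in $\cB_\cM$. Consequently
\begin{equation}\label{eq:component}
\cB_\cM\cong\cB_{\cM|_F}\quad\text{by restriction to $F$},
\qquad\text{and}\qquad O_\cM=O_{\cM|_F}\wS.
\end{equation}
Note that $g$ is neither a loop nor a coloop of $\cM|_F$.

Each circuit of $\uM$ is the support of exactly two \emph{signed circuits} of
$\cM$, which are opposite to each other. We need orthogonality and the
painting form of the Farkas lemma \cite[Section~3.4]{BVSWZ}.
\begin{enumerate}
\item[(O)] If $\gamma$ is a signed circuit, $\lambda$ is a cocircuit and
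$S(\gamma,\lambda)\ne\varnothing$, then $\gamma(f)=\lambda(f)\ne0$ for some
$f\in E$.
\item[(P)] Let $E=E_1\sqcup E_2\sqcup E_3\sqcup E_4$ and $e\in E_1$. There is
a sign vector with entry $+$ at $e$, no entry $-$ on $E_1$ and no entry $+$ on
$E_2$, which is either a cocircuit vanishing on $E_3$ or a signed circuit
vanishing on $E_4$.
\end{enumerate}
For a signed circuit $\gamma$ with $\gamma(g)=-$, put
\[
P_\gamma:=(x_i\mid i\in[n],\ \gamma(i)=+)+(y_i\mid i\in[n],\ \gamma(i)=-).
\]
The next lemma is \cite[Proposition~2.8]{NPS} without the assumption of
general position made there.

\begin{lem}\label{lem:primes}
The minimal primes of $O_\cM$ are the ideals $P_\gamma$, one for each circuit
of $\uM$ containing $g$.
\end{lem}

\begin{proof}
By (O), every $P_\gamma$ contains $O_\cM$. No $P_\gamma$ contains another,
since no circuit contains another. It remains to show that every prime
$\fp\supseteq O_\cM$ contains some $P_\gamma$. Put $i\in[n]$ into $E_1$,
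$E_2$, $E_3$ or $E_4$ according as $\fp\cap\{x_i,y_i\}$ is $\{y_i\}$,
$\{x_i\}$, $\{x_i,y_i\}$ or empty. Put $g$ into $E_1$, and apply (P) with
$e=g$. A cocircuit $\lambda$ as in (P) would give
$\sfm_\lambda\in O_\cM\setminus\fp$. So there is a signed circuit $\gamma$ as
in (P), and then $P_{-\gamma}\subseteq\fp$.
\end{proof}

The only consequence of the Cohen--Macaulay property that we use is
Hartshorne's connectedness in codimension one \cite{H}. In combinatorial
terms, Cohen--Macaulay complexes are pure and strongly connected
\cite[Proposition~11.7]{B}. For a squarefree monomial ideal with
Cohen--Macaulay quotient, this says that all minimal primes are generated by
the same number $c$ of variables, and that any two are joined by a sequence of
minimal primes in which consecutive members have exactly $c-1$ variables in
common.

\begin{thm}[cf.\ {\cite[Theorem~4.9]{OY}}]\label{thm:CM}
The following are equivalent.
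\begin{enumerate}
\item $\wS/O_\cM$ is Cohen--Macaulay.
\item Every circuit of $\uM$ containing $g$ spans $F$.
\item $g$ is in general position in $\cM|_F$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). Let $P_\gamma$ and $P_\delta$ be consecutive members of
a sequence as above. The distinct circuits $C:=\supp(\gamma)$ and
$D:=\supp(\delta)$ have $c+1$ elements each and, counting $g$, at least $c$
elements in common. So $C\cap D$ arises from each of them by removing one
element. Removing one element from a circuit does not change its closure, so
$C$ and $D$ have the same closure. By Lemma~\ref{lem:primes}, all circuits
containing $g$ therefore have the same closure, and this closure contains
their union $F$.

(2) $\Rightarrow$ (3). Apply Lemma~\ref{lem:spanning} to $\cM|_F$.

(3) $\Rightarrow$ (1). By \cite[Corollary~2.6]{NPS}, general position implies
the Cohen--Macaulay property for $\cM|_F$. By \eqref{eq:component}, passing to
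$\cM$ only adjoins variables. (This implication is not needed for
Corollary~\ref{cor:CM}.)
\end{proof}

\begin{cor}\label{cor:CM}
If $\wS/O_\cM$ is Cohen--Macaulay for some field $\Bbbk$, then $X(\cB_\cM)$ is
a PL ball of dimension $\rank\cM|_F-1$. Its boundary is a PL sphere, and
consists of the cells lying below some $\mu\in\cL\setminus\cB_\cM$ with
$\supp(\mu)\subseteq F$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:CM}, we may apply Theorem~\ref{thm:ball} to $\cM|_F$. Now
use \eqref{eq:component}.
\end{proof}

\begin{rem}
(1) The boundary is described in \cite{OY} for $\cM$ of \emph{full rank},
which means that every non-loop is in the support of an element of $\cB_\cM$.
In that case $E\setminus F$ consists of loops, and the condition
$\supp(\mu)\subseteq F$ is automatic. Thus Corollary~\ref{cor:CM} contains
\cite[Corollaries~6.3 and~6.7]{OY}.

(2) We have not reproved the description of the canonical module in
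\cite[Theorem~5.1]{OY}, which our argument does not need. Nor does the
argument decide whether $X(\cB_\cM)$ is shellable, a question raised for
uniform $\cM$ in \cite[Section~5]{D08}.
\end{rem}

\end{document}
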